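\documentclass[aps,pra,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\epsilon}
\newcommand{\bk}{\bm{\kappa}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bp}{\bm{p}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Closed quasi-particle orbits and the dynamical structure function of Bose-condensates in anisotropic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical structure function of a large condensate in a harmonic trap of arbitrary anisotropy, measured with a finite resolution, is shown to equal the local density result plus a sum over the classical quasi-particle orbits which return to their initial momentum. The condensate is the exact Gross-Pitaevskii ground state, integrability is not required, and the remainder is estimated. For triaxial traps explicit echo amplitudes and a series of sharp peaks are obtained. For isotropic traps the individual line strengths are given in a form which stays finite at the border of the semiclassical selection rule and is consistent with the $f$-sum rule.
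\end{abstract}

\maketitle

\section{Introduction}

Bragg scattering of light measures the dynamical structure function of a trapped Bose-condensate \cite{Bragg}, and with long pulses it resolves details on the scale of the trap frequencies \cite{Steinhauer}. The smooth envelope of the spectrum is well understood. It is given by the local density approximation (LDA) \cite{Tom} and, at large momentum transfer, by an eikonal approximation which follows the excited atom on a single passage through the condensate \cite{Zambelli}. The discrete structure under this envelope has been calculated analytically for the hydrodynamic modes \cite{Wu} and numerically for particular geometries \cite{Num}.

For energies comparable to the chemical potential $\mu$, the most detailed analytical result known to us is that of Csord\'as, Graham and Sz\'epfalusy \cite{CGS}, who obtained the positions and strengths of the lines by torus quantization. It has three limitations. First, the trap must be isotropic, because otherwise the classical motion is in general nonintegrable \cite{Fliesser}. Second, the condensate is replaced by the Thomas-Fermi profile, whose kink at the surface is crossed by every excited quasi-particle, and there is no estimate of the error. Third, the strengths diverge at the border of the semiclassical selection rule, where the strongest lines lie.

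In the present paper we remove these limitations in the limit of small $h=\hbar\omega_0/2\mu$, where $\omega_0$ is a trap frequency. The transferred energy and the recoil energy are kept at fixed ratios to $\mu$. The main result is eq.~(\ref{main}). It gives the structure function, at a resolution equal to any fixed fraction of $\hbar\omega_0$, as the LDA plus oscillating terms of order $h$, with a remainder of order $h^{4/3}$. Its conditions concern only the classical orbits which contribute, and the rest of the motion may be chaotic.

The idea of expressing a cross-section by closed orbits comes from the theory of photoabsorption \cite{DuDelos,Hupper}. Trace formulas have also been proved for Schr\"odinger operators whose potential has a singularity on a surface, weaker than a kink \cite{WYZ}. Neither theory applies directly here. The condensate has a boundary layer \cite{DPS} which shrinks with $h$ and is thinner than a minimal wave packet, and quasi-particles may graze this layer or slide along it. These are the points which need new estimates. For smooth problems we use the standard semiclassical theory \cite{Maslov,Zworski}.

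Section~\ref{sec:bas} collects the basic equations. In section~\ref{sec:wkb} the WKB solution is continued through the boundary layer, and in section~\ref{sec:sf} the closed-orbit formula is derived. Section~\ref{sec:iso} gives the line strengths of the isotropic trap, where we also correct a factor in \cite{CGS}. Triaxial traps are worked out in section~\ref{sec:tri}, and section~\ref{sec:con} contains our conclusions. Two technical proofs are placed in appendices.

\section{Basic equations for condensate and excitations}
\label{sec:bas}

We consider atoms of mass $m$ with a repulsive contact interaction $g$, at zero temperature, in a trap with frequencies $\omega_i=\lambda_i\omega_0$. Energies, lengths, momenta and times are measured in units of $\mu$, $r_0=(2\mu/m\omega_0^2)^{1/2}$, $(2m\mu)^{1/2}$ and $2/\omega_0$. Then $h$ takes the place of $\hbar$. We write
\begin{equation}
V=\sum_{i=1}^3\lambda_i^2x_i^2,\qquad s=1-V,\qquad \delta=h^{2/3},\qquad d=\delta+|s| .
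\end{equation}
Constants $c,C>0$ are independent of $h$, and $O(h^\infty)$ means smaller than every power of $h$.

\subsection{The condensate and its boundary layer}

The condensate wave function is $(\mu/g)^{1/2}\psi$, where $\psi$ is the positive decaying solution of
\begin{equation}
-h^2\nabla^2\psi+\psi^3=s\psi .
\label{GP}
\end{equation}
The Thomas-Fermi approximation replaces $K=\psi^2$ by $s_+=\max(s,0)$. Near the surface $s=0$ we use as coordinates $s$ and two angles $y$ which fix the direction of the vector $(\lambda_ix_i)$. In appendix~\ref{app:A} we prove that there
\begin{equation}
|\partial_s^n\partial_y^\nu(K-s_+)|\le C_{n\nu}\,h^2d^{-2-n}\quad(s\ne0),\qquad \partial_sK\ge0 .
\label{layer}
\end{equation}
Since $h^2\le d^3$, this implies $|\partial_s^n\partial_y^\nu K|\le C d^{1-n}$. At a fixed distance from the surface, $K=s+O(h^2)$ inside and $\psi=O(h^\infty)$ outside, together with all derivatives. Everywhere $|\partial^\nu\psi|\le C\delta^{-|\nu|}$.

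\subsection{Quasi-particles}

In terms of $\alpha_a=u_a-v_a$ and $\beta_a=u_a+v_a$, which we choose real, the Bogoliubov equations are
\begin{equation}
L_+\alpha_a=\eps_a\beta_a,\qquad L_-\beta_a=\eps_a\alpha_a,\qquad
L_\pm=-h^2\nabla^2-s+(2\pm1)K,
\end{equation}
with $\eps_a>0$ and $\langle\alpha_a,\beta_b\rangle=\delta_{ab}$. We have $L_-\ge0$ because $L_-\psi=0$, and $L_+\ge c\delta$ by appendix~\ref{app:A}. Hence $\cP=L_-L_+$ is self-adjoint and non-negative in the scalar product $(w,w')_+=\langle w,L_+w'\rangle$. Its normalized eigenfunctions $\alpha_a/\sqrt{\eps_a}$, with eigenvalues $\eps_a^2$, are completed to a basis by the zero mode $L_+^{-1}\psi$.

We shall use two consequences. One is Bessel's inequality
\begin{equation}
\sum_a\eps_a^{-1}|\langle\alpha_a,w\rangle|^2\le\langle w,L_+^{-1}w\rangle\le C\delta^{-1}\|w\|^2 .
\label{Bessel}
\end{equation}
The other concerns the wave equation
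\begin{equation}
(h^2\partial_t^2+\cP)w=0 .
\label{wave}
\end{equation}
By Duhamel's formula, a function which satisfies (\ref{wave}) up to $O(h^\infty)$ in the norm $\|\cdot\|_+$ differs by $O(h^\infty)$, for bounded times, from the exact solution with the same initial data.

\subsection{Structure function}

For transferred momentum $\bk$ and energy $\eps$, the one-quasi-particle part of the structure function is $r_0^3/g$ times
\begin{equation}
\sigma(\eps)=\sum_a|M_a|^2\,\delta(\eps-\eps_a),\qquad M_a=\langle\alpha_a,f\rangle,\qquad f=\psi\,e^{i\bk\cdot\bx/h}.
\end{equation}
It obeys the $f$-sum rule $\sum_a\eps_a|M_a|^2=\langle f,L_-f\rangle=\kappa^2\|\psi\|^2$. A measurement of finite duration $t_{\max}$ yields
\begin{equation}
\sigma_\phi(\eps)=\sum_a\frac{|M_a|^2}{h}\,\phi\Big(\frac{\eps-\eps_a}{h}\Big),\qquad
\phi(u)=\int\frac{dt}{2\pi}\,\hat\phi(t)\,e^{iut}.
\end{equation}
Here $\hat\phi$ is real, even and smooth, has compact support in $(-t_{\max},t_{\max})$, and satisfies $\hat\phi(0)=1$. For a Bragg pulse it is the normalized autocorrelation of the envelope. The time $t_{\max}$ is arbitrary but fixed as $h\to0$.

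\section{WKB-approximation across the surface of the condensate}
\label{sec:wkb}

\subsection{Trajectories and amplitudes}

Replacing $-h^2\nabla^2$ by $p^2$ in $L_\pm$ gives functions $\ell_\pm(\bx,\bp)$ and the Hamiltonian $H=(\ell_+\ell_-)^{1/2}$. For $K=s_+$ it is
\begin{equation}
H=(p^4+2p^2s)^{1/2}\quad(s\ge0),\qquad H=p^2-s\quad(s\le0).
\label{H}
\end{equation}
The force jumps at $s=0$. By a trajectory we therefore mean any absolutely continuous curve which, for almost all times, obeys Hamilton's equations if $s\neq0$ and
\begin{equation}
\dot\bx=2\bp,\qquad \dot\bp=\varsigma\nabla s,\qquad -C\le\varsigma\le1
\label{incl}
\end{equation}
if $s=0$. This is the range of forces in the layer allowed by (\ref{layer}), since $\varsigma=1-2\partial_sK$. A trajectory is called transversal if $\dot s\ne0$ whenever $s=0$. It is then the unique ordinary solution of Hamilton's equations with its initial data.

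We now keep the exact $K$ and insert $\alpha=b\,e^{iS/h}$ into $(\cP-\eps^2)\alpha=0$. With $\bp=\nabla S$,
\begin{equation}
e^{-iS/h}(\cP-\eps^2)e^{iS/h}=\ell_+\ell_--\eps^2+\sum_{k=1}^4(h/i)^k\cD_k ,
\label{conj}
\end{equation}
where $\cD_k$ is a real differential operator of order at most $k$. In particular $\cD_1b={\cal T}(\ell_+b)+\ell_-{\cal T}b$, with ${\cal T}=2\nabla S\cdot\nabla+\nabla^2S$. We impose $H(\bx,\nabla S)=\eps$ and expand $b\sim\sum_n(h/i)^nb_n$, so that
\begin{equation}
\cD_1b_0=0,\qquad \cD_1b_n=-\sum_{k=2}^4\cD_kb_{n+1-k}.
\label{transport}
\end{equation}
Multiplied by $\ell_+b_0$, the first equation becomes $\nabla\cdot[(\ell_+^2+\eps^2)b_0^2\nabla S]=0$. Since $\partial_{\bp}H=(\ell_++\ell_-)\bp/H$, this is the conservation law of \cite{CGS,Fliesser},
\begin{equation}
b_0=(\ell_-\varrho/\eps)^{1/2},\qquad \nabla\cdot(\varrho\,\partial_{\bp}H)=0 .
\label{b0}
\end{equation}
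Thus $\alpha$ is $(\ell_-/\eps)^{1/2}$ times a scalar WKB wave with density $\varrho$.

\subsection{Passage through the layer}

Consider a transversal crossing, and a strip $|s|\le s_0$ with $s_0$ small but independent of $h$. Near the crossing the eikonal equation can be solved in the form
\begin{equation}
\partial_sS=\Lambda(s,y,\partial_yS,K;\eps),
\label{eik}
\end{equation}
with a smooth function $\Lambda$ independent of $h$. We put $S=\eta\cdot y$ on the side of incidence.

With $s$ as the independent variable, the characteristic equations of (\ref{eik}) contain $K$ and $\partial_yK$, but not $\partial_sK$. Therefore $S$ exists throughout the strip, and all its derivatives with respect to $y,\eta,\eps$ are bounded uniformly in $h$. Let $S^{\rm TF}$ be the solution for $K=s_+$. Gronwall's inequality and (\ref{layer}) give
\begin{equation}
S-S^{\rm TF}=O\Big(\int h^2d^{-2}\,ds\Big)=O(h^{4/3}),
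\label{phase}
\end{equation}
together with the same derivatives. At a fixed distance from the surface, eq.~(\ref{eik}) extends this estimate to the $s$-derivatives, and eq.~(\ref{b0}) extends it to $b_0$.

It remains to control the higher amplitudes. Let $\cC$ be the class of functions which satisfy $|\partial_s^n\partial^\nu_{y,\eta,\eps}b|\le C_{n\nu}d^{-n}$. By (\ref{layer}) and repeated differentiation of (\ref{eik}), the first derivatives of $K$ and the second derivatives of $S$ belong to $\cC$. Hence the coefficients of $\cD_1$ lie in $\cC$, and $\cD_k$ maps $\cC$ into $d^{-k}\cC$. The coefficient of $\partial_s$ in $\cD_1$ is $2\eps\dot s\neq0$, so that (\ref{transport}) can be integrated in $s$, and $b_0\in\cC$.

Suppose that $b_{n'}\in\delta^{-n'}\cC$ for all $n'<n$. The $k$-th term on the right of (\ref{transport}) then lies in $\delta^{k-1-n}d^{-k}\cC$. Since $\int d^{-k}ds\le C\delta^{1-k}$ for $k\ge2$, we obtain
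\begin{equation}
b_n\in\delta^{-n}\cC,\qquad h^nb_n=O(h^{n/3}).
\label{bn}
\end{equation}
The WKB series is thus an asymptotic series in $h^{1/3}$ even inside the layer. Summing it asymptotically gives a solution with residual $O(h^\infty)$.

\subsection{Propagation of wave packets}

The function $S(\bx;\eta,\eps)$ is a complete integral. A wave packet of positive frequency which is about to cross the surface can therefore be written, up to $O(h^\infty)$, as
\begin{equation}
\int d^2\eta\,d\eps\;c(\eta,\eps)\,b\,e^{i(S-\eps t)/h}.
\end{equation}
Integration by parts in $\eta$ and $\eps$ confines this integral to the trajectories. We may thus cut it off in $\bx$, and by the remark after (\ref{wave}) it equals the exact solution up to $O(h^\infty)$. On the far side of the layer, (\ref{phase}) and (\ref{bn}) allow us to use the Thomas-Fermi phase and amplitude, with a smooth correction factor $1+O(h^{1/3})$. Between crossings the coefficients are uniformly smooth and the usual theory applies \cite{Maslov}.

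We arrive at the first of two rules for the solutions of (\ref{wave}).

(i) Near a transversal trajectory whose end points are off the surface, a WKB wave remains a WKB wave. Its action and Maslov phases are those of the Hamiltonian (\ref{H}). Its amplitude is given by (\ref{b0}) up to $O(h^{1/3})$, together with all derivatives. No reflected wave appears at any order in $h$.

The corrections caused by the kink of the Thomas-Fermi profile \cite{CGS97} are therefore absent in the present limit. The second rule covers all other trajectories and is proved in appendix~\ref{app:B}.

(ii) Every point of positive energy in the phase-space support of a solution lies on a trajectory which stays in this support at all earlier times.

\section{Semiclassical structure function}
\label{sec:sf}

\subsection{The resonant shell}

Inside the condensate the condition $H(\bx,\bk)=\eps$ defines the ellipsoid
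\begin{equation}
\Sigma:\quad s(\bx)=K_\eps\equiv\frac{\eps^2-\kappa^4}{2\kappa^2}.
\end{equation}
We assume $0<K_\eps<1$, which is the interior of the LDA band, and put $z_0=(1-K_\eps)^{1/2}$. Let $\chi$ be a smooth cut-off which equals $1$ near $\Sigma$ and is supported in a thin shell around it. We first show that $f$ may be replaced by $\chi f$.

The part of $(1-\chi)f$ at a small fixed distance outside the condensate is $O(h^\infty)$. The rest is $e^{i\bk\cdot\bx/h}$ times an amplitude which varies on the scale $\delta$. On such functions $L_+L_--\eps^2$ acts as multiplication by $H^2(\bx,\bk)-\eps^2$, up to terms smaller by a factor $h/\delta=h^{1/3}$. This multiplier is bounded away from zero on the support, so iteration gives, for every $n$,
\begin{equation}
(1-\chi)f=(L_+L_--\eps^2)^nf_n+O(h^\infty),\qquad\|f_n\|\le C_n .
\end{equation}
The corresponding part of $M_a$ is $(\eps_a^2-\eps^2)^n\langle\alpha_a,f_n\rangle$. By (\ref{Bessel}) and the rapid decay of $\phi$, it changes $\sigma_\phi$ only by $O(h^\infty)$.

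Now let $w$ solve (\ref{wave}) with $w=0$ and $h\partial_tw=L_-(\chi f)$ at $t=0$. Explicitly, $w=\sum_a\langle\alpha_a,\chi f\rangle\,\alpha_a\sin(\eps_at/h)$. It follows that
\begin{equation}
\sigma_\phi(\eps)=\frac{1}{2\pi h}\int dt\,\hat\phi(t)\,e^{i\eps t/h}\,\langle\chi f,-2i\,w(t)\rangle+O(h^\infty),
\label{time}
\end{equation}
because the terms containing $\phi((\eps+\eps_a)/h)$ are $O(h^\infty)$, again by (\ref{Bessel}).

\subsection{Short times}

For small $|t|$ we have $-2iw=w_+-w_-$, with WKB waves of positive and negative frequency. Only $w_+$ contributes to (\ref{time}). Its initial value is $(\kappa^2/H)\chi f$ to leading order.

The phase in (\ref{time}) has the form $tY(t,\bx)$, with $Y(0,\bx)=\eps-H(\bx,\bk)$. Since $\nabla Y\ne0$, we can use $Y$ as a coordinate. After integration over the other two coordinates we apply
\begin{equation}
\frac1{2\pi h}\int dt\,dY\,B\,e^{itY/h}=B+ih\,\partial_t\partial_YB+O(h^2)\qquad\text{at } t=Y=0 .
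\end{equation}
The equation and the initial conditions are series in $h/i$ with real coefficients, as in (\ref{conj}), and hence so is $B$. The term of order $h$ is therefore imaginary and drops out of the real quantity $\sigma_\phi$. Up to $O(h^2)$, short times thus give the known result \cite{Tom,Zambelli}
\begin{equation}
\sigma_{\rm LDA}=\int d^3x\,s_+\frac{\kappa^2}{H}\,\delta\big(\eps-H(\bx,\bk)\big)=\frac{2\pi K_\eps z_0}{\lambda_1\lambda_2\lambda_3}.
\label{LDA}
\end{equation}

\subsection{Closed orbits}

We call a trajectory a closed orbit if it starts on $\Sigma$ with momentum $\bk$ and ends on $\Sigma$ with momentum $\bk$. Its two end points need not coincide. Negative times give the complex conjugate of positive times, so we take $t>0$.

The pairs of initial point and duration which belong to closed orbits with $t\le t_{\max}$ form a compact set. Indeed, limits of trajectories are trajectories, and $\dot\bp\neq0$ on $\Sigma$ excludes very short orbits. We split the initial data and the time integral in (\ref{time}) by a partition of unity. By rule (ii), the pieces away from this set contribute $O(h^\infty)$. If the closed orbits are transversal, rule (i) applies to the remaining pieces.

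Let $\bx(\bx_0,t)$ and $\bp(\bx_0,t)$ be the trajectory starting at $(\bx_0,\bk)$, and let $A=\partial\bx/\partial\bx_0$. Suppose first that $\det A\ne0$ at the end point. Using $\bx_0$ as the integration variable, a piece of (\ref{time}) becomes
\begin{equation}
\frac1{2\pi h}\int dt\,d^3x_0\;\hat\phi(t)\,B\,|\det A|^{1/2}e^{i\Phi/h-i\pi\nu_\gamma/2},\qquad
\Phi=(\eps-H)t+\int(\bp-\bk)\cdot d\bx .
\label{ivr}
\end{equation}
Here $\nu_\gamma$ counts the zeros of $\det A$ along the orbit $\gamma$, with multiplicity. By (\ref{b0}), each end point contributes a factor $(\kappa^2K_\eps/\eps)^{1/2}$ to $B$, so that $B=\kappa^2K_\eps/\eps+O(h^{1/3})$ on the closed orbit. The derivatives of the phase are
\begin{equation}
\partial_{\bx_0}\Phi=A^T(\bp-\bk),\qquad
\partial_t\Phi=\eps-H(\bx_0,\bk)+\dot\bx\cdot(\bp-\bk).
\end{equation}
The stationary points are therefore exactly the closed orbits. At such a point the Hessian factorizes,
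\begin{equation}
\Phi''=\begin{pmatrix}A^T&0\\ \dot\bx^T&1\end{pmatrix}
\begin{pmatrix}\partial\bp/\partial\bx_0&\dot\bp_f\\ \dot\bp_i^T&0\end{pmatrix},
\end{equation}
where $i$ and $f$ denote the initial and final point. Both forces are normal to $\Sigma$ and have modulus $(\kappa^2/\eps)|\nabla V|$. Hence
\begin{equation}
|\det\Phi''|=|\det A|\,\frac{\kappa^4}{\eps^2}\,|\nabla V_i|\,|\nabla V_f|\,|D_\gamma|,\qquad
D_\gamma=\det\frac{\partial\bp_\parallel}{\partial\bx_{0\parallel}} .
\end{equation}
The last matrix is $2\times2$, and $\parallel$ denotes orthonormal components tangent to $\Sigma$ at the respective end point. In the stationary phase formula $\det A$ cancels. If it vanishes, the same result follows in a mixed position and momentum representation \cite{Maslov}.

We have thus obtained our main result. \emph{Let $0<K_\eps<1$, and let all closed orbits with duration $0<t_\gamma\le t_{\max}$ be transversal and have $D_\gamma\ne0$. Then their number is finite, and}
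\begin{equation}
\sigma_\phi(\eps)=\sigma_{\rm LDA}+4\pi hK_\eps\sum_\gamma
\frac{\hat\phi(t_\gamma)\,\cos(S_\gamma/h+\theta_\gamma)}{\big(|\nabla V_i|\,|\nabla V_f|\,|D_\gamma|\big)^{1/2}}+O(h^{4/3}),
\label{main}
\end{equation}
\emph{where}
\begin{equation}
S_\gamma=\int_\gamma(\bp-\bk)\cdot d\bx,\qquad
\theta_\gamma=\frac\pi4\,{\rm sgn}\,\Phi''-\frac\pi2\,\nu_\gamma .
\end{equation}
Here sgn is the signature. For $\det A=0$ the phase $\theta_\gamma$ is evaluated in the mixed representation. The conditions persist under small changes of $\eps$ and $\bk$, and the estimate is locally uniform in these parameters. The left side of (\ref{main}) refers to the exact solution of (\ref{GP}), while the right side contains only the dynamics (\ref{H}).

Transversality is automatic, for every $t_{\max}$, if $\eps<\lambda_{\min}^2/\lambda_{\max}^2$. To see this, note that near a point of tangency
\begin{equation}
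\ddot s=8\sum_i(\lambda_i^4x_i^2-\lambda_i^2p_i^2)>0\quad(s<0),\qquad
\ddot s=-8\sum_i(\lambda_i^4x_i^2+\lambda_i^2p_i^2)+O(s)<0\quad(s>0).
\end{equation}
The quantity ${\cal N}=\dot s^2-2s\ddot s\ge0$ is continuous along a trajectory and obeys $|\dot{\cal N}|\le C|s|\le C'{\cal N}$. It cannot reach zero in a finite time. Transversality is also automatic in isotropic traps, where a closed orbit has angular momentum at most $\kappa z_0$, while tangency requires the larger value $\sqrt\eps$.

\subsection{Axial symmetry}

If the trap is symmetric about the direction of $\bk$, the closed orbits off the axis form rings, and $D_\gamma=0$. Let $\rho_i,\rho_f$ be the distances of the end points from the axis. The azimuthal direction contributes a factor $\rho_f/\rho_i$ to $|\det A|$, and the azimuthal integral in (\ref{ivr}) gives $2\pi\rho_i$. The remaining three integrals are done as before. A transversal ring therefore contributes
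\begin{equation}
4\pi K_\eps\,\hat\phi(t_\gamma)\left(\frac{2\pi h\,\rho_i\rho_f}{|\nabla V_i|\,|\nabla V_f|\,|D'_\gamma|}\right)^{1/2}\cos(S_\gamma/h+\theta_\gamma)+O(h^{5/6}).
\label{ring}
\end{equation}
Here $D'_\gamma\neq0$ is the derivative $\partial p_\parallel/\partial x_{0\parallel}$ within the meridian plane, and $\theta_\gamma$ contains the signature of the reduced Hessian. Rings modulate the spectrum at order $h^{1/2}$, isolated orbits only at order $h$.

\section{Line strengths in isotropic traps}
\label{sec:iso}

For $\lambda_i=1$ the individual lines can be resolved. We take $j=h(\ell+1/2)\ge j_0$ with a fixed $j_0>0$, and keep $K_\eps$ in a compact part of $(0,1)$. Only states with zero angular momentum about $\bk$ are excited.

\subsection{Wave functions}

Section~\ref{sec:wkb} applies to the radial equation with $p^2=p_r^2+j^2/r^2$. For $j<\sqrt\eps$ the curve $H=\eps$ is a single loop, which crosses the surface transversally and has simple turning points $r_<<1<r_>$. An eigenfunction is concentrated on this loop. Near any point of the loop off the surface it is a multiple of the WKB solution, and rule (i) continues it through the layer. Single-valuedness then requires
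\begin{equation}
\oint p_r\,dr=2\pi h(n+1/2)+O(h^{4/3}),
\end{equation}
which is the rule of \cite{CGS}.

There is exactly one level for each $n$. At least one exists, because the WKB solution can be closed up with a residual $O(h^{4/3})$ and $\cP$ is self-adjoint. Two eigenfunctions with the same $n$ would be almost parallel, contradicting orthogonality.

Let $T_r$ be the radial period and $v_r=\partial H/\partial p_r$. By (\ref{b0}), the normalized radial function inside the condensate is
\begin{equation}
r\alpha_{n\ell}\simeq2\left(\frac{p^2}{\eps T_rv_r}\right)^{1/2}\cos\Big(\frac1h\int_{r_<}^rp_r\,dr-\frac\pi4\Big),
\label{radial}
\end{equation}
with an error $O(h^{1/3})$ in the normalization. The corresponding partial wave of $f$ is
\begin{equation}
rf_\ell\simeq h\psi\left(\frac{4\pi(2\ell+1)}{\kappa p_w}\right)^{1/2}\cos\Big(\frac1h\int_{j/\kappa}^rp_w\,dr-\frac\pi4\Big),\qquad p_w=\sqrt{\kappa^2-j^2/r^2},
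\end{equation}
up to a constant phase.

\subsection{Matrix elements}

For $j<j_*\equiv\kappa z_0$ the overlap has a stationary point at $r=z_0$. There $p_r=p_w=(j_*^2-j^2)^{1/2}/z_0$ and $(p_r-p_w)'=2\kappa^2z_0/\eps v_r$. To leading order this gives
\begin{equation}
|M_{n\ell}|^2\simeq\frac{4\pi^2(2\ell+1)h^3K_\eps}{\kappa T_r\sqrt{j_*^2-j^2}}\cos^2\Big(\frac\Theta h-\frac\pi4\Big),\qquad
\Theta=\int_{j/\kappa}^{z_0}p_w\,dr-\int_{r_<}^{z_0}p_r\,dr ,
\label{prim}
\end{equation}
with $\eps=\eps_{n\ell}$. If we replace $\cos^2$ by $1/2$, the sum over $n$ by the density $T_r/2\pi h$, and the sum over $\ell$ by an integral, we recover $2\pi K_\eps z_0$. This is (\ref{LDA}), which exhausts the $f$-sum rule.

The strengths in Sec.~VI of \cite{CGS} are larger than (\ref{prim}) by the factor $\eps^2/\kappa^4$, the squared ratio of the energy to the recoil energy. The radial integral there contains $[1+K/(\eps^2+K^2)^{1/2}]^{1/2}$, which is the amplitude of $u+v$. The amplitude of $u-v$ has a minus sign. The difference is small at high energy but large for phonons.

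As $j\to j_*$, the stationary point merges with both turning points and (\ref{prim}) fails. We then use the $p_r$-representation, in which both curves are graphs $r(p_r)$. Their horizontal distance is, to lowest order,
\begin{equation}
\Delta r=\frac{z_0\,(j_*^2-j^2-z_0^2p_r^2)}{2\kappa^2(1+\kappa^2)} .
\label{fold}
\end{equation}
The overlap is an integral with the odd phase $h^{-1}\int_0^{p_r}\Delta r\,dp_r$ and an even leading amplitude. By (\ref{fold}) the phase has a simple fold. The uniform expansion of \cite{CFU} therefore applies, and its ${\rm Ai}'$ term vanishes to leading order by symmetry. Its coefficient is fixed by the stationary phase values (\ref{prim}), and we find
\begin{equation}
|M_{n\ell}|^2=\frac{4\pi^3(2\ell+1)h^3K_\eps}{\kappa T_r}\left(\frac{\zeta}{j_*^2-j^2}\right)^{1/2}
\left[{\rm Ai}(-\zeta)+\frac{O(h^{1/3})}{(1+|\zeta|)^{1/4}}\right]^2,\qquad
\zeta=\Big(\frac{3\Theta}{2h}\Big)^{2/3}.
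\label{airy}
\end{equation}
This holds uniformly for $j_0\le j\le j_*+c$, with $\zeta$ continued analytically through $j_*$. For larger $j$ the curves do not meet, and the strengths are $O(h^\infty)$.

Near the border, (\ref{fold}) gives $\zeta\simeq(j_*^2-j^2)/[2h\kappa^2(1+\kappa^2)]^{2/3}$. The divergence is thus replaced by a finite maximum of order $h^{5/3}$, compared with $h^2$ for a typical line.

\section{Explicit results for triaxial traps}
\label{sec:tri}

Let $\bk$ point along the principal axis $x_3=z$, and choose $\lambda_3=1$. There is a periodic orbit on this axis, with
\begin{equation}
p^2(z)=(\eps^2+s^2)^{1/2}-s\quad(s>0),\qquad p^2(z)=\eps+s\quad(s<0).
\end{equation}
We denote its period by $\tau_0$ and the time from $-z_0$ to $z_0$ by $\tau_1$, and put
\begin{equation}
S_0=\oint p\,dz,\qquad \Theta_0=\int_0^{z_0}(\kappa-p)\,dz .
\end{equation}
Small transverse displacements $\xi_i$ and momenta $c_i$ ($i=1,2$) obey
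\begin{equation}
\dot\xi_i=\frac{2(p^2+s)}{\eps}\,c_i,\quad \dot c_i=\frac{2\lambda_i^2p^2}{\eps}\,\xi_i\quad(s>0);\qquad
\dot\xi_i=2c_i,\quad \dot c_i=-2\lambda_i^2\xi_i\quad(s<0).
\label{jacobi}
\end{equation}
They are continuous at the surface, because the orbit crosses it at a right angle.

\subsection{Echoes}

The closed orbits on the axis have
\begin{equation}
t_\gamma=m\tau_0+\iota\tau_1,\qquad S_\gamma=mS_0-2\iota\Theta_0 ,
\end{equation}
where $m$ now counts periods. The value $\iota=1$ belongs to orbits from $-z_0$ to $z_0$, with $m\ge0$. The value $\iota=-1$ belongs to orbits from $z_0$ to $-z_0$, and $\iota=0$ to the two orbits which return to their starting point, in both cases with $m\geq1$. For all of them $|\nabla V_i|=|\nabla V_f|=2z_0$ and $D_\gamma=c_1c_2$, where (\ref{jacobi}) is solved with $\xi_i(0)=1$, $c_i(0)=0$.

Assume that $\sin2\pi m\lambda_i\ne0$ for $1\le m\le t_{\max}/\pi$ and $i=1,2$. We show that, for fixed $K_\eps$ and sufficiently large $\kappa$, there are no other closed orbits.

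On any trajectory from $\Sigma$ the force differs from that of the empty trap by a bounded amount. Thus $z=\kappa\sin2t+O(1)$ and $p_z=\kappa\cos2t+O(1)$. The time spent in $s\ge0$ is $O(1/\kappa)$, and closure requires $t=m\pi+O(1/\kappa)$. By (\ref{H}) and (\ref{incl}), the exact transverse equations are linear in $(x_i,p_i)$, with bounded coefficients which differ from those of the empty trap only during this short time. Therefore
\begin{equation}
p_i(t)=x_{0i}\,\big[-\lambda_i\sin2\lambda_it+O(1/\kappa)\big].
\end{equation}
For $m\ge1$ the bracket does not vanish, and closure forces $x_{0i}=0$. For $m=0$ the path is almost straight and stays inside the condensate. There the force is repulsive, so that $p_i$ has the strict sign of $x_{0i}$, and again $x_{0i}=0$.

All closed orbits are thus axial and transversal, with
\begin{equation}
c_i=\frac{2\lambda_i^2z_0}{\kappa}\big[1+O(\kappa^{-2})\big]\quad(m=0),\qquad
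c_i=-\lambda_i\sin2\pi m\lambda_i+O(1/\kappa)\quad(m\ge1).
\end{equation}
The conditions of (\ref{main}) are therefore satisfied.

The phase $\theta_\gamma$ is a sum over the three directions. The longitudinal motion gives $-m\pi$ from its turning points, and $\iota\pi/2$ from the curvature of $\int(p-\kappa)dz$ at the two ends. A transverse direction gives $(\pi/4)\,{\rm sgn}(\xi_ic_i)$, minus $\pi/2$ for each zero of $\xi_i$. This equals $\pi/4$ for $m=0$ and $-\pi/4-(\pi/2)\lfloor2m\lambda_i\rfloor$ for $m\ge1$. Summing over $\iota$ we obtain
\begin{align}
\frac{\sigma_\phi}{\sigma_{\rm LDA}}={}&1-\frac{h\kappa}{2z_0^3}\cos\frac{2\Theta_0}{h}
+\frac{4h\sqrt{\lambda_1\lambda_2}}{z_0^2}\cos^2\Big(\frac{\Theta_0}{h}-\frac\pi4\Big)
\sum_{m\ge1}\frac{\hat\phi(m\pi)\,\sin(mS_0/h-\pi\nu_m/2)}{|\sin2\pi m\lambda_1\,\sin2\pi m\lambda_2|^{1/2}}\nonumber\\
&+O(h/\kappa)+O(h^{4/3}),
\label{echo}
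\end{align}
with $\nu_m=2m+\lfloor2m\lambda_1\rfloor+\lfloor2m\lambda_2\rfloor$. The first remainder disappears if the exact $t_\gamma$ and $c_i$ are kept. The constant in the second depends on $\kappa$.

The second term of (\ref{echo}) arises from a single passage through the condensate, the process treated by the eikonal approximation. The sum describes echoes after $m$ trap periods, which lie outside that approximation. They become strong when a transverse frequency nearly refocuses the excited atoms.

\subsection{Sharp peaks}

If the axial orbit is stable, it also produces peaks far narrower than any fixed fraction of $\hbar\omega_0$. Suppose that at an energy $\eps_0$ with $0<K_{\eps_0}<1$, eqs.~(\ref{jacobi}) have complex Floquet solutions $(\xi_i,c_i)=(Q_i,P_i)$ with ${\rm Im}\,Q_i^*P_i=1$. Let $\arg Q_i$ increase by $\vartheta_i$ per period, and let $\vartheta_1,\vartheta_2,2\pi$ be rationally independent. The $\vartheta_i$ are analytic in $\eps$ and tend to $2\pi\lambda_i$ for $\eps\to\infty$. So if $1,\lambda_1,\lambda_2$ are rationally independent, this assumption holds for all but countably many large $\eps_0$.

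We take $t=0$ at $z=0$, $p_z>0$. By reversibility we can choose $Q_i(-t)=Q_i^*(t)$ and $Q_i(0)>0$.

We follow the construction of quasi-modes on stable orbits \cite{Ralston}, which section~\ref{sec:wkb} makes available here. Continuing a solution of the stationary equation once around the orbit maps its values on the plane $z=0$ by a Fourier integral operator ${\cal U}$. For $\eps-\eps_0=O(h)$, Taylor expansion of its phase and amplitude in the variables $x_i/\sqrt h$ gives
\begin{equation}
{\cal U}=e^{i(S_0/h-\pi)}\,{\cal U}_0\,(1+R).
\end{equation}
The eigenfunctions of ${\cal U}_0$ are the products $g_{n_1}g_{n_2}$, taken at $t=0$, of the wave packets \cite{Hagedorn}
\begin{equation}
g_n=\frac{(Q^*/Q)^{n/2}}{(\pi h)^{1/4}(2^nn!\,Q)^{1/2}}\,H_n\Big(\frac{x}{\sqrt h|Q|}\Big)\,e^{iPx^2/2hQ},
\end{equation}
where $H_n$ is a Hermite polynomial. The eigenvalues are $\exp[-i\sum_i(n_i+1/2)\vartheta_i]$, and they are all distinct.

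To any order in $h$, $R$ is a differential operator with polynomial coefficients of size $O(h^{1/3})$. Each order thus couples only finitely many states, and ordinary perturbation theory yields an eigenvector of ${\cal U}$ to all orders. Current conservation makes its eigenvalue unimodular up to $O(h^\infty)$. We adjust $\eps=\eps_*$ so that the eigenvalue equals $1$, which gives
\begin{equation}
\frac{S_0(\eps_*)}{h}=2\pi\Big(n+\frac12\Big)+\sum_{i=1}^2\Big(n_i+\frac12\Big)\vartheta_i+O(h^{1/3}).
\label{pos}
\end{equation}
The result is a function $\alpha_*$ with $(\cP-\eps_*^2)\alpha_*=O(h^\infty)$. On the branch $p_z>0$ inside the condensate its normalized leading term is $(p^2/\eps\tau_0\dot z)^{1/2}g_{n_1}g_{n_2}\exp(i\int_0^zp\,dz/h)$.

The overlap with $f$ has stationary points at $z=\pm z_0$. Each gives a longitudinal factor of squared modulus $\pi hK_\eps/z_0\tau_0$. For even $n_i$ the transverse integrals are
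\begin{equation}
\Big|\int g_{n_i}\,dx_i\Big|^2=\frac{2\sqrt{\pi h}}{2^{n_i}|P_i|}\binom{n_i}{n_i/2}.
\end{equation}
Up to a constant, their phases at $\pm z_0$ are $\mp(n_i+1/2)\varphi_i$, where $\varphi_i=\arg(-iP_i)$ at $z_0$, continued from $0$ at $z=0$.

Finally we expand $\alpha_*$ in the $\alpha_a$. For every $N$, the levels with $|\eps_a-\eps_*|>h^N$ contribute $O(h^\infty)$ to this expansion. The Cauchy-Schwarz inequality then gives, for fixed even $n_1,n_2$ and every $N\geq2$,
\begin{equation}
\sum_{|\eps_a-\eps_*|\le h^N}|M_a|^2\ge
\frac{16\pi^2h^2K_\eps}{z_0\tau_0}\,
\cos^2\Big(\frac{\Theta_0}{h}-\frac\pi4+\sum_{i=1}^2\big(n_i+\tfrac12\big)\varphi_i\Big)
\prod_{i=1}^2\frac{1}{2^{n_i}|P_i|}\binom{n_i}{n_i/2}-O(h^{7/3}).
\label{peak}
\end{equation}
Here $|P_i|$ is taken at $z_0$. A triaxial trap therefore has peaks at the positions (\ref{pos}) which are narrower than any power of $h$. Except near the zeros of the cosine, their strength is at least of order $h^2$, the order of a typical line in the isotropic trap.

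\section{Conclusions}
\label{sec:con}

We have extended the semiclassical theory of the dynamical structure function from isotropic to arbitrary harmonic traps, and from the Thomas-Fermi profile to the exact Gross-Pitaevskii condensate. Quasi-particles with energies of order $\mu$ cross the boundary layer without reflection. The deviations from the LDA are then given by the closed orbits in (\ref{main}) and (\ref{ring}), with estimated errors. In triaxial traps this leads to the echoes (\ref{echo}), and stable axial orbits produce the peaks (\ref{pos}), (\ref{peak}). In isotropic traps eq.~(\ref{airy}) replaces the divergent line strengths of the earlier theory.

The results are asymptotic in $\hbar\omega_0/\mu$ and hold within Bogoliubov theory, so they include no intrinsic line widths. They do not cover the edges of the LDA band, or times which grow with $\mu/\hbar\omega_0$. In particular they do not resolve the individual levels in the chaotic part of phase space, and (\ref{peak}) is only a lower bound.

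\appendix

\section{Estimates for the condensate}
\label{app:A}

Related estimates in two dimensions are given in \cite{KS}. We need tangential derivatives of all orders in three dimensions, and derive them directly.

The positive solution of (\ref{GP}) is unique, hence even in each $x_i$, and it can be compared with sub- and supersolutions \cite{BO}. We use three comparisons, with $r$ the distance from the center of a ball.

(a) On a ball of radius $\delta$, the function $(\max s_+)^{1/2}+\sqrt8\,h\delta/(\delta^2-r^2)$ is a supersolution which is infinite on the boundary. Thus $\psi^2\le Cd$.

(b) In $s\le-\delta$, the function $C\sqrt\delta\,e^{cs/\delta}$ is a supersolution for small $c$, and therefore bounds $\psi$.

(c) Let $s(\bx_0)\ge C_1\delta$ with $C_1$ large. Take a ball around $\bx_0$, of radius proportional to $s(\bx_0)$, on which $s\ge3s(\bx_0)/4$. Its lowest Dirichlet eigenfunction, with height $[s(\bx_0)/2]^{1/2}$, is a subsolution. So $\psi^2\ge s/2$ there. Harnack's inequality on balls of radius $\delta$ then gives $\psi^2\ge cd$ for all $s\ge-\delta$.

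By (c) we can fix $\theta<1$, close to $1$, such that $(3-\theta)\psi^2-(1-\theta)s\ge cd$ everywhere. Put $B=\psi^\theta\omega$, with $\omega=(C_2^2\delta^2+s^2)^{q'/2}(1+x^2)^k$ and arbitrary fixed $q'$ and $k$. Using (\ref{GP}) and completing the square in $\nabla\ln\psi$, we find
\begin{equation}
\frac{L_+B}{B}\ge(3-\theta)\psi^2-(1-\theta)s-h^2\Big(\frac{\theta}{1-\theta}|\nabla\ln\omega|^2+\frac{\nabla^2\omega}{\omega}\Big)\ge\frac c2\,d
\label{barrier}
\end{equation}
for large $C_2$ and small $h$. The existence of such a positive function implies $L_+\ge cd/2$ as an operator.

Write $w\in\cO(q)$ if $|w|\le Cd^q(\psi/\sqrt d)^\theta(1+x^2)^k$ for some $k$. Then $\psi\in\cO(1/2)$ and $\cO(q)\cO(q')\subset\cO(q+q')$. For fixed $h$, every derivative $w$ of $\psi$ is bounded by a polynomial times $\psi$, so that $w/B\to0$ at infinity. Evaluating (\ref{barrier}) at an extremum of $w/B$, with $q'=q-\theta/2$, shows that
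\begin{equation}
L_+w\in\cO(q+1)\quad\Longrightarrow\quad w\in\cO(q).
\label{inv}
\end{equation}

The vector fields $X_{ij}=(\lambda_j/\lambda_i)x_j\partial_i-(\lambda_i/\lambda_j)x_i\partial_j$ annihilate $s$ and generate the derivatives $\partial_y$. Their commutators with $\nabla^2$ are second-order operators with constant coefficients. Let $X^n$ be a product of $n$ of them. We claim that
\begin{equation}
\partial^\nu X^n\psi\in\cO(1/2-|\nu|),
\label{claim}
\end{equation}
and use induction, first on $n$ and then on $|\nu|$. Differentiating (\ref{GP}) expresses $L_+\partial^\nu X^n\psi$ as a sum of three kinds of terms:
\begin{itemize}
\item $h^2\partial^{\nu'}X^{n'}\psi$ with $|\nu'|\le|\nu|+2$ and $n'<n$;
\item derivatives of $s$ times $\partial^{\nu'}X^n\psi$ with $|\nu'|<|\nu|$;
\item products of three factors of the form (\ref{claim}), each of lower order.
\end{itemize}
Since $h^2\le d^3$, all of these lie in $\cO(3/2-|\nu|)$. Now (\ref{inv}) proves the claim.

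For $s>0$ we have $K-s=h^2\nabla^2\psi/\psi$, and (\ref{claim}) with (c) gives the first estimate in (\ref{layer}). For $s<0$ it follows from (\ref{claim}) and (b), because $(\psi/\sqrt d)^{2\theta}\le C(\delta/d)^3$. The other bounds quoted after (\ref{layer}) follow in the same way.

Finally, $L_+\partial_i\psi=-2\lambda_i^2x_i\psi<0$ for $x_i>0$, and $\partial_i\psi=0$ at $x_i=0$. The maximum principle implied by (\ref{barrier}) gives $x_i\partial_i\psi\le0$, and hence $\partial_sK\ge0$.

\section{Grazing and sliding trajectories}
\label{app:B}

We prove rule (ii) by H\"ormander's positive commutator method \cite{Hormander}. Let $w$ be a solution of (\ref{wave}) bounded by a power of $1/h$, and let $Z=(t,\bx,\tau,\bp)$, with $\tau$ the energy. The phase-space support ${\rm WF}$ of $w$ is its semiclassical wave front set \cite{Zworski}. It is closed. A point lies outside it if some pseudo-differential operator, with a smooth $h$-independent symbol which does not vanish there, maps $w$ to $O(h^\infty)$.

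Let ${\cal S}$ be the class of bounded symbols for which each $\bx$-derivative costs at most a factor $\delta^{-1}$ and other derivatives cost nothing. The rescaling $\bx=h^{1/3}\bx'$, $\bp=h^{-1/3}\bp'$ maps it into the standard class $S_{1/3}$ of \cite{Zworski}, chapter 4. The usual composition formulas therefore hold, with expansion parameter $h^{1/3}$.

The operator in (\ref{wave}) has the Weyl symbol $q+hq_1$, with $q=\ell_+\ell_--\tau^2$. By (\ref{layer}), $q$, $\nabla q$ and $q_1$ belong locally to ${\cal S}$. Ellipticity shows that $H=\tau$ on the part of ${\rm WF}$ with $\tau>0$.

Let $\Xi$ be the Hamiltonian vector field of $q$, oriented so that $t$ increases. As $h\to0$ and $Z\to Z_0\in{\rm WF}$, the limit points of $\Xi/2\tau$ lie in the set ${\cal V}(Z_0)$ of velocities permitted by (\ref{H}) and (\ref{incl}). This set is compact and convex, and it depends upper semicontinuously on $Z_0$.

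Let $G$ be a smooth function with $G(Z_0)=0$ and $G\le0$ on ${\rm WF}$ near $Z_0$. We claim that
\begin{equation}
v\cdot\nabla G(Z_0)\ge0\quad\text{for some }v\in{\cal V}(Z_0).
\label{normal}
\end{equation}
Suppose not. Then $G_1=G-|Z-Z_0|^2$ satisfies $\Xi G_1\le-c$ near $Z_0$ for small $h$. For small $\eta>0$ put
\begin{equation}
u=G_1+\eta,\qquad e=\chi_0\,e^{-1/u}\quad(u>0),\qquad e=0\quad(u\le0).
\end{equation}
Here $\chi_0$ equals $1$ for $|Z-Z_0|^2\le2\eta$ and vanishes for $|Z-Z_0|^2\ge3\eta$. The part of the support of $e$ on which $\chi_0\ne1$ is disjoint from ${\rm WF}$.

We pair (\ref{wave}) with ${\rm Op}(e^2)w$ and take the imaginary part. The resulting quadratic form vanishes. Apart from terms supported off ${\rm WF}$, and an error $h^{1/3}{\cal S}$ on the support of $e$, its symbol is
\begin{equation}
-\Xi(e^2)\pm2e^2\,{\rm Im}\,q_1=(e/u)^2F,\qquad F=-2\,\Xi G_1\pm2u^2\,{\rm Im}\,q_1 .
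\end{equation}
Since $u=O(\sqrt\eta)$ on the support, $F\ge c$ there for small $\eta$. Hence $\|{\rm Op}(e\sqrt F/u)w\|^2$ is bounded by $Ch^{1/3}$ times the squared norm of $w$ near the support of $e$, plus $O(h^\infty)$.

We repeat the estimate with the same $\chi_0$ and with the constant in $u$ decreasing from $\eta$ towards $\eta/2$. Each step gains a factor $h^{1/6}$. This shows $Z_0\notin{\rm WF}$, a contradiction, and (\ref{normal}) is proved.

We now use the following theorem (\cite{Clarke}, chapter 4). Let a differential inclusion be upper semicontinuous, with compact convex values. Suppose that, for every proximal normal of a closed set, some permitted velocity has a non-positive scalar product with that normal. Then every point of the set is the starting point of a solution which remains in the set.

A proximal normal at $Z_0$ is the gradient of a quadratic function $G$ of the kind considered above. Thus (\ref{normal}) is exactly the required condition for the time-reversed velocities $-{\cal V}$. The energy shell is compact, so the solution continues to all earlier times. This proves rule (ii).

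\begin{thebibliography}{99}
\bibitem{Bragg} J. Stenger \emph{et al.}, Phys. Rev. Lett. \textbf{82}, 4569 (1999); D. M. Stamper-Kurn \emph{et al.}, Phys. Rev. Lett. \textbf{83}, 2876 (1999).
\bibitem{Steinhauer} J. Steinhauer \emph{et al.}, Phys. Rev. Lett. \textbf{90}, 060404 (2003).
\bibitem{Tom} E. Timmermans and P. Tommasini, cond-mat/9707322.
\bibitem{Zambelli} F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A \textbf{61}, 063608 (2000).
\bibitem{Wu} W.-C. Wu and A. Griffin, Phys. Rev. A \textbf{54}, 4204 (1996); A. L. Fetter and D. Rokhsar, Phys. Rev. A \textbf{57}, 1191 (1998).
\bibitem{Num} P. B. Blakie, R. J. Ballagh, and C. W. Gardiner, Phys. Rev. A \textbf{65}, 033602 (2002); C. Tozzo and F. Dalfovo, New J. Phys. \textbf{5}, 54 (2003).
\bibitem{CGS} A. Csord\'as, R. Graham, and P. Sz\'epfalusy, cond-mat/9711140. Our comparisons refer to this preprint.
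\bibitem{Fliesser} M. Fliesser, A. Csord\'as, R. Graham, and P. Sz\'epfalusy, Phys. Rev. A \textbf{56}, 4879 (1997); M. Fliesser and R. Graham, cond-mat/9806115.
\bibitem{DuDelos} M. L. Du and J. B. Delos, Phys. Rev. A \textbf{38}, 1896 (1988); E. B. Bogomolny, Sov. Phys. JETP \textbf{69}, 275 (1989).
\bibitem{Hupper} B. H\"upper and B. Eckhardt, chao-dyn/9710007.
\bibitem{WYZ} J. Wunsch, M. Yang, and Y. Zou, arXiv:2509.05220; see also O. Gannot and J. Wunsch, arXiv:1806.01813.
\bibitem{DPS} F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A \textbf{54}, 4213 (1996).
\bibitem{Maslov} V. P. Maslov and M. V. Fedoriuk, \emph{Semi-Classical Approximation in Quantum Mechanics} (Reidel, Dordrecht, 1981).
\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, Providence, 2012).
\bibitem{CGS97} A. Csord\'as, R. Graham, and P. Sz\'epfalusy, cond-mat/9705133.
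\bibitem{CFU} C. Chester, B. Friedman, and F. Ursell, Proc. Cambridge Philos. Soc. \textbf{53}, 599 (1957).
\bibitem{Ralston} J. V. Ralston, Commun. Math. Phys. \textbf{51}, 219 (1976); for the monodromy operator see J. Sj\"ostrand and M. Zworski, J. Math. Pures Appl. \textbf{81}, 1 (2002).
\bibitem{Hagedorn} G. A. Hagedorn, Ann. Phys. (N.Y.) \textbf{269}, 77 (1998).
\bibitem{KS} G. Karali and C. Sourdis, arXiv:1205.5997.
\bibitem{BO} H. Brezis and L. Oswald, Nonlinear Anal. \textbf{10}, 55 (1986).
\bibitem{Hormander} L. H\"ormander, Enseign. Math. \textbf{17}, 99 (1971).
\bibitem{Clarke} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern, and P. R. Wolenski, \emph{Nonsmooth Analysis and Control Theory} (Springer, New York, 1998).
\end{thebibliography}

\end{document}
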